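\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\E{\mathcal{E}}
\def\PP{\mathcal{P}}
\def\LL{\mathcal{L}}
\def\HH{\mathcal{H}}
\def\ii{\mathrm{i}}
\def\ex{\mathrm{e}}
\def\nn{\mathsf{n}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Domains of analytic linearization]{The domains of analytic linearization of nonlinear perturbations of Fuchsian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a simply connected domain containing its finite singular points, a nonlinear perturbation of a Fuchsian system becomes formally linearizable after a unique correction. For diagonal residues and any number of singular points, we characterize the domains on which the correction always converges. The criterion concerns the saddle points of a family of scalar weights and the valleys issuing from them. On all other domains the correction is generically divergent. The result holds when the exponents have positive real parts, and more generally under Diophantine and nondegeneracy conditions. For two singular points and exponents with positive real parts, an ellipse with foci at these points is a domain of convergence exactly when it contains the saddle points, while a disk containing all these points need not be. A sufficient condition is also given for noncommuting residues.
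\end{abstract}

\section{Introduction}

\subsection{Setting.}
Let $x_1,\dots,x_p\in\CC$ be distinct, $p\ge2$, let $A_1,\dots,A_p$ be $d\times d$ matrices, and put
$$M(x)=\sum_{i=1}^p\frac{A_i}{x-x_i},\qquad Q(x)=\prod_{i=1}^p(x-x_i),\qquad N=QM.$$
We consider the systems
\be\label{sys}
\E[f]:\qquad \frac{du}{dx}=M(x)u+\frac{f(x,u)}{Q(x)}\qquad(u\in\CC^d)
\ee
on a simply connected domain $D\subset\CC$ containing all the $x_i$. The nonlinear part belongs to the Fr\'echet space $\HH(D,R)$ of holomorphic maps on $D\times\{\max_j|u_j|<R\}$ which vanish to second order at $u=0$; here $0<R\le\infty$.

We write $\NN=\{0,1,\dots\}$, $|m|=\sum m_j$ for $m\in\NN^d$, $e_j$ for the unit vectors, and $\PP$ for the polynomials in $x$ of degree at most $p-2$. Throughout, the eigenvalues $\lambda=(\lambda_1,\dots,\lambda_d)$ of $\sum_iA_i$ are nonresonant:
\be\label{NR}
l+m\cdot\lambda-\lambda_j\neq0\qquad(l\in\NN,\ |m|\ge2,\ 1\le j\le d).
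\ee

\subsection{Motivation.}
In general $\E[f]$ cannot be transformed into $\E[0]$ on all of $D$. The obstructions are collected in a formal series, the correction of $f$. Its coefficients do not change when $D$ is shrunk, but its convergence turns out to depend on how far $f$ can be continued in $x$. Our aim is to say exactly how far.

\subsection{Prior results.}

\subsubsection{The formal correction.}\label{formal}
There are unique formal series
$$\phi(x,u)=\sum_{|m|\ge2}\phi_m(x)u^m,\qquad h(x,w)=\sum_{|m|\ge2}h_m(x)w^m,$$
with $\phi_m\in\PP^d$ and $h_m$ holomorphic on $D$, such that $u=w+h(x,w)$ transforms $\E[0]$ into $\E[f-\phi]$. This is due to R.~D.~Costin, for $p=2$ in \cite{C1,C2} and for all $p$ in \cite{C3}, under additional nonresonance conditions on the individual $A_i$. A short proof using only (\ref{NR}) is included in \S\ref{pfformal}.

We call $D$ a \emph{domain of convergence} if, for every $R$ and every $f\in\HH(D,R)$, both series converge in a neighborhood of $D\times\{0\}$.

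\subsubsection{Convergence.}\label{prior}
The only earlier convergence result that we know is \cite[Theorem 3]{C2}. There
\be\label{two}
M(x)=\frac{A}{x-1}+\frac{B}{x+1},
\ee
and $A,B$ are diagonal, with eigenvalues $a_j,b_j$ of positive real part. Let
$$\Sigma=\Big\{t\in[0,1]^d:\sum t_j=1\Big\},\qquad K=\Big\{\frac{t\cdot(b-a)}{t\cdot(b+a)}:t\in\Sigma\Big\}.$$
The theorem asserts convergence when $f$ is holomorphic on a disk, centered in $K$, that is large enough to contain $\pm1$ and $K$. In \cite[\S2.3.3]{C2} it is suggested that ellipses with foci $\pm1$ are the natural domains, and that a Diophantine condition might replace positivity.

\section{Main Results}

\subsection{Setting.}\label{diag}
Until \S\ref{noncomm} the residues are diagonal: $A_i=\operatorname{diag}(a_{i1},\dots,a_{id})$. Put $a_i=(a_{i1},\dots,a_{id})$, and $a_I=\sum_{i\in I}a_i$ for $I\subset\{1,\dots,p\}$. For $\beta\in\RR^d$ let
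$$y_\beta=\prod_i(x-x_i)^{\beta\cdot a_i},\qquad \omega_\beta=\frac{dy_\beta}{y_\beta}=\frac{N_\beta(x)}{Q(x)}\,dx .$$
The polynomial $N_\beta$ has degree at most $p-1$, and its coefficient of $x^{p-1}$ is $\beta\cdot\lambda$. We use two assumptions.

\smallskip\noindent
(a) For each nonempty $I$ such that $t\cdot a_I\in(-\infty,0]$ for some $t\in\Sigma$, there are $C,\nu>0$ with
$$|m\cdot a_I-a_{Ij}-l|\ge C|m|^{-\nu}\qquad(l\in\ZZ,\ |m|\ge2,\ 1\le j\le d).$$
(b) $N_t\not\equiv0$ for every $t\in\Sigma$.

\smallskip\noindent
Both hold automatically if all $\Re a_{ij}>0$.

\subsection{Saddle points, valleys and basins.}
Fix $t\in\Sigma$ with $N_t\not\equiv0$. The zeros of $N_t$ are called \emph{saddle points}; they are not poles of $\omega_t$. For (\ref{two}), their union over $t$ is $K$. Near any point $c$ that is not a pole there is a coordinate $\zeta$ with $\int_c^x\omega_t=\zeta^r$, $r\ge1$. The $r$ sectors $\Re\zeta^r<0$ are the \emph{valleys} at $c$, and the $r$ rays $\zeta^r>0$ are the \emph{ridges}.

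Paths are piecewise smooth and avoid the poles of $\omega_t$. The \emph{height} of a point on a path from $c$ is $\Re\int_c^x\omega_t=\log|y_t(x)/y_t(c)|$, computed along the path. The path is \emph{low} if the height is negative everywhere after its start. The \emph{basin} of a valley at $c\in D$ is the set of endpoints of low paths in $D$ which leave $c$ through that valley. It is open and connected.

We call $D$ \emph{admissible} if for every $t\in\Sigma$:
\begin{itemize}
\item[(A1)] $N_t$ has degree $p-1$ and all its zeros lie in $D$;
\item[(A2)] the basin of each valley at each saddle point contains a Jordan curve surrounding at least one of the points $x_i$.
\end{itemize}

\subsection{Analytic linearization theorem.}

\begin{Theorem}\label{main}
Let the residues be diagonal and satisfy (\ref{NR}) and (a).

(i) If $D$ is admissible, then it is a domain of convergence.

(ii) If (b) holds and $D$ is not admissible, then for each $R\in(0,\infty]$ the correction $\phi$ diverges for all $f$ outside a meagre subset of $\HH(D,R)$.
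\end{Theorem}

Under the positivity assumption of \cite{C2} the criterion is simpler.

\begin{Corollary}\label{positive}
Let the residues be diagonal, with (\ref{NR}) and all $\Re a_{ij}>0$.

(i) $D$ is a domain of convergence if and only if, for every $t\in\Sigma$, all saddle points lie in $D$ and from each of their valleys a low path in $D$ tends to one of the $x_i$.

(ii) For (\ref{two}), the interior of an ellipse with foci $\pm1$ is a domain of convergence if and only if it contains $K$.
\end{Corollary}

Condition (A2) cannot be omitted. In \S\ref{example} we give exponents with positive real parts, and a disk centered in $K$ and containing $K$ and $\pm1$, on which the correction generically diverges. So the disk in \cite[Theorem 3]{C2} must in general be larger than is stated there. It suffices that it contain an ellipse as in (ii).

\subsection{Noncommuting residues.}\label{noncomm}
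Let $\langle\cdot,\cdot\rangle$ be any Hermitian inner product on $\CC^d$, linear in the first variable.

\begin{Theorem}\label{nc}
Let the $A_i$ be arbitrary matrices satisfying (\ref{NR}). Suppose that $D$ contains a smooth Jordan curve $\mathcal C$ surrounding all the $x_i$, whose outer unit normal $\nn(x)\in\CC$ satisfies
\be\label{contour}
\nn(x)\langle M(x)u,u\rangle\notin(-\infty,0]\qquad(x\in\mathcal C,\ u\ne0).
\ee
Then $D$ is a domain of convergence.
\end{Theorem}

\begin{Corollary}\label{nccor}
Assume (\ref{NR}). Then $D$ is a domain of convergence in each of the following cases.

(i) The $A_i$ are Hermitian positive definite, and $D$ contains the convex hull of the $x_i$.

(ii) $M$ is given by (\ref{two}), $\Re\langle(A+B)u,u\rangle>0$ for $u\neq0$, and $D$ contains an ellipse with foci $\pm1$ surrounding all the points $\langle(B-A)u,u\rangle/\langle(B+A)u,u\rangle$.
\end{Corollary}

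We do not obtain a necessary and sufficient condition for noncommuting residues, and we do not treat the degenerate case in which (b) fails.

\subsection{Comments regarding the proofs.}

\emph{(i)} The use of the saddle points of $y_t$ comes from \cite{C2}. Mountains and valleys of a relief are standard tools in complex singular perturbation theory, see \cite{BFSW}. We work with the inverse of the linearizing map, which satisfies a bilinear equation, and estimate it with weights depending on both $x$ and the direction $m/|m|$. Small denominators enter only through Siegel's theorem for holonomy maps.

\emph{(ii)} If $D$ is not admissible, the linearized problem loses a fixed factor in the radius of convergence. This alone does not give divergence; we show that the nonlinear problem repeats the loss arbitrarily often. The uniform bound that is contradicted comes from polynomial dependence on $f$, as in the work of P\'erez-Marco \cite{PM}, which develops an idea of Il'yashenko.

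\emph{(iii)} Lemma \ref{split} is a version of the basic lemma of \cite{C3}, proved by an index argument as in \cite{Mal}. Theorem \ref{nc} uses the boundary maximum argument of Jack's lemma \cite{Jack}.

\section{Proofs}

\subsection{The formal series.}\label{pfformal}
The letter $\Delta$ always denotes the closure of a smoothly bounded Jordan domain, with $\Delta\subset D$ and all $x_i$ interior to $\Delta$. Such sets exhaust $D$. Let $\mathcal A$ be the Banach space of functions continuous on $\Delta$ and holomorphic inside, with the sup norm $|\cdot|_\Delta$.

\begin{Lemma}\label{split}
Let $Lk=Qk'+Q\sum_i(x-x_i)^{-1}T_ik$, where the $T_i$ are square matrices and $l+\sum T_i$ is invertible for all $l\in\NN$. Every vector $G$ with entries in $\mathcal A$ is uniquely of the form $Lk+\phi$, where $k,k'$ have entries in $\mathcal A$ and $\phi$ has entries in $\PP$. Both $k$ and $\phi$ depend continuously on $G$.
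\end{Lemma}

\begin{proof}
On each component, differentiation has index $1$, multiplication by $Q$ has index $-p$, and $\dim\PP=p-1$. So $(k,\phi)\mapsto Qk'+\phi$ is Fredholm of index zero. The remaining term of $L$ is compact. Since $L(x^lv)=(l+\sum T_i)v\,x^{l+p-1}+\cdots$, the range contains all polynomials, which are dense. Hence the map is an isomorphism.
\end{proof}

The substitution $w=u-k(x,u)$ transforms $\E[f-\phi]$ into $\E[0]$ exactly when
\be\label{eqk}
\LL k+\phi=G:=f-d_uk\,(f-\phi),\qquad \LL k=Q\partial_xk+d_uk\,Nu-Nk .
\ee
The part of $G$ of degree $n$ in $u$ involves only lower degree parts of $k$ and $\phi$. On homogeneous maps of degree $n$, $\LL$ has the form in Lemma \ref{split}. Triangularizing $\sum A_i$ shows that $\sum T_i$ has the eigenvalues $m\cdot\lambda-\lambda_j$, $|m|=n$. So (\ref{eqk}) has a unique formal solution on each $\Delta$, hence on $D$. Inverting $u-k$ gives $w+h$. By induction, $\phi_m$ and $k_m$ are polynomials in $f$ of degree less than $|m|$, continuous for the sup norms on $\Delta$ of the coefficients of $f$.

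It suffices to prove convergence of $\phi$ and $k$ near $\Delta\times\{0\}$ for one $\Delta$. Indeed, $\E[f-\phi]$ is then holomorphic near $(D\setminus\{x_1,\dots,x_p\})\times\{0\}$, and its flow along a path expresses $k(x,\cdot)$ through $k(x_0,\cdot)$ with $x_0\in\Delta$.

For diagonal residues, $\LL$ acts on the coefficient of $u^me_j$ by
$$L_\beta k=Qk'+N_\beta k,\qquad\beta=m-e_j .$$
We write $\Phi_\beta[G]$ for the polynomial $\phi$ in $G=L_\beta k+\phi$. Thus $\Phi_\beta$ is the identity on $\PP$ and vanishes on the range of $L_\beta$.

\subsection{The structure of a basin.}\label{basins}
Fix $t$ with $N_t\not\equiv0$ and write $\omega=\omega_t$. A pole $x_i$ of $\omega$ is a \emph{peak} if $t\cdot a_i$ is real and negative, and a \emph{sink} otherwise. At a sink choose $\theta$ with $\Re\theta>0$ and $\Re(\theta\,t\cdot a_i)>0$. In a small punctured disk $B_i\Subset D$ around $x_i$, the spirals $s\mapsto x_i+\ex^{-\theta s}(x-x_i)$, $s\ge0$, satisfy
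\be\label{spiral}
\Re\omega\le-\epsilon_0|\omega|,\qquad\int|\omega|=\infty,
\ee
for some $\epsilon_0>0$.

\begin{Lemma}\label{basin}
Let $V$ be the basin of a valley at $c\in D$.

(i) If $V$ meets some $B_i$, then it contains a circle around $x_i$.

(ii) Otherwise the height at the end of a low path is a function $v$ of the endpoint, $V$ omits a neighborhood of each pole, and $c\notin V$. Near each $z\in\partial V\cap D$, the set $V$ is a union of valleys at $z$, and $v=\Re\zeta^r$ there.

(iii) In case (ii), let $\ell\subset V\cup\{c\}$ be a piecewise smooth Jordan curve with interior $\Omega$, and let $I=\{i:x_i\in\Omega\}$. Then
$$2\pi\,t\cdot a_I=-\int_{\Omega\cap\partial V}|\omega|\le0 .$$
\end{Lemma}

\begin{proof}
(i) Descend along a spiral, then go around a circle centered at $x_i$. The integrals of $|\omega|$ over these circles are bounded.

(ii) Suppose two low paths reach $x$ at heights $v_1>v_2$. Go back along the first, cross to the second inside the initial valley, and follow the second. This is a loop at $x$ which can be appended to the first path any number of times, keeping it low and lowering its final height by $v_1-v_2$ each time. A period of $\omega$ has nonzero real part, so some $t\cdot a_i$ is not real, and $x_i$ is a sink. After enough loops, a fixed path from $x$ to $B_i$ can be appended. This is a contradiction, so $v$ is well defined.

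Near a peak choose a coordinate with $\omega=\alpha\,d\zeta/\zeta$ on $|\zeta|\le1$, where $\alpha<0$. If $V$ meets this disk, it contains the circle $|\zeta|=1$, and $v=\mathrm{const}+\alpha\log|\zeta|$ on its part of the disk. As $v<0$, the set $V$ stays away from the peak.

At a point $z$ that is not a pole, take a disk $U=\{|\zeta|\le\varrho\}$. If $x\in V\cap U$ and $v(x)=\Re\zeta(x)^r-b$, then $V$ contains the component of $U\cap\{\Re\zeta^r<b\}$ through $x$, and $v=\Re\zeta^r-b$ on it. Each such piece contains one of the $r$ points where $\zeta^r=-\varrho^r$. Since $v$ is single valued, distinct pieces are disjoint, so there are at most $r$ of them. A piece with $b>0$ is a neighborhood of $z$, one with $b<0$ stays away from $z$, and one with $b=0$ is a valley. At $z=c$ there is a piece with $b=0$, hence none with $b>0$.

(iii) Orient $\partial V$ with $V$ on its left; then $\omega=\ii|\omega|$ along it. Apply Cauchy's theorem to $\omega$ on $\Omega\cap V$, and use $\oint_\ell\omega=2\pi\ii\,t\cdot a_I$.
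\end{proof}

\subsection{Proof of Theorem \ref{main}(i).}

\subsubsection{A weight for one direction.}\label{weight}
Fix $t\in\Sigma$. For each valley at each saddle point choose a low path as follows. If the basin meets some $B_i$, take a path ending there. Otherwise, by (A2) and Lemma \ref{basin}, the basin contains a smooth Jordan curve $\ell$ which avoids the singular points and surrounds a nonempty set $I$ of them, with $t\cdot a_I\le0$. In this case take a path ending at a point $z_\ell\in\ell$ where $v|_\ell$ is largest.

Let $\Delta$ be any set as in \S\ref{pfformal} containing in its interior these paths and curves and the closures of the $B_i$. An \emph{exit} from $x$ is a path $\gamma$ in $\Delta$ from $x$ which either ends with an infinite spiral (\ref{spiral}) or ends at some $z_\ell$. For small $\epsilon,\kappa>0$ put
$$E_\gamma(s)=\int_{\gamma|_{[0,s]}}\big(\Re\omega+2\epsilon|\omega|\big).$$
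The \emph{cost} of $\gamma$ is the least number that bounds all $E_\gamma(s)$ from above and, if $\gamma$ ends at a point $z_\ell$, also bounds $E_\gamma(\mathrm{end})+\kappa$. Let $S(x)\ge0$ be the infimum of the costs of exits from $x$. Since the tail of an exit is an exit,
\be\label{dyn}
E_\gamma(s)+S(\gamma(s))\le\operatorname{cost}(\gamma).
\ee

Take $2\epsilon\le\min(\epsilon_0,1/2)$. Then $S$ is bounded on $\Delta$ minus the poles. Indeed, $S=0$ on the $B_i$; near a peak, $E_\gamma$ decreases as one moves radially away from it; and all other points are joined to a fixed point by paths on which $\int|\omega|$ is bounded.

Moreover, if $\epsilon,\kappa,\rho$ are small enough, independently of $\Delta$, then
\be\label{Szero}
S=0\ \text{ on the disks }|x-c|\le2\rho\text{ around the saddle points.}
\ee
To see this, we may assume that each chosen low path first follows the axis $\zeta^r<0$ of its valley to a point where $\zeta^r=-b$, and has height at most $-b'<0$ afterwards. A point $x$ near $c$ lies in a closed sector bounded by two consecutive ridges. Join it to the point $\zeta^r=-b$ of that sector by a path which is straight in the variable $\zeta^r$. If $|\zeta(x)|^r\le b/2$, then $\Re\omega\le-|\omega|/2$ on this path, so $E_\gamma\le0$ on it. Continue along the chosen low path. There $E_\gamma\le-b'+|\zeta(x)|^r+O(\epsilon)\le-\kappa$. Adding a spiral if necessary, we get an exit of cost zero.

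We take $\rho$ so small that the disks in (\ref{Szero}) are disjoint and contain no poles. Write $|\cdot|_2$ for the Euclidean norm. Because $\deg N_t=p-1$, there is $\eta_t>0$, independent of $\Delta$, such that
\be\label{close}
|N_{\beta}-N_t|\le\epsilon|N_t|\ \text{ outside the disks }|x-c|<\rho,\ \text{ if }|\beta-t|_2\le3\eta_t .
\ee

\subsubsection{The homological equation.}
Put $|G|_{t,n}=\sup_\Delta|G|\ex^{-nS}$, the supremum being taken off the poles.

\begin{Lemma}\label{est}
If $n$ is large, $|\beta/n-t|_2\le3\eta_t$, and $L_\beta k+\phi=G$ as in Lemma \ref{split}, then
$$n|k|_{t,n}+|\phi|_\Delta\le C|G|_{t,n}+Cn\,\ex^{-\kappa n}\max_\ell|k(z_\ell)| ,$$
with $C$ independent of $n,\beta,G$. The last term is absent if there are no curves $\ell$.
\end{Lemma}

\begin{proof}
Let $F=G-\phi$, so that $d(y_\beta k)=y_\beta(F/N_t)\,\omega$. By (\ref{Szero}) and the maximum principle, $|k|_{t,n}$ can be computed over the points $x$ outside the disks $|x-c|<2\rho$. Take an exit $\gamma$ from such a point, and follow it until it ends or first meets a disk $|x-c|\le\rho$. On this part $|N_t|$ is bounded below. With $\mathsf l(s)=\int_{\gamma|_{[0,s]}}|\omega|$, (\ref{close}) and (\ref{dyn}) give
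$$\Big|\frac{y_\beta(\gamma(s))}{y_\beta(x)}\Big|\le\ex^{n(E_\gamma(s)-\epsilon\mathsf l(s))}\le\ex^{n(\operatorname{cost}(\gamma)-S(\gamma(s))-\epsilon\mathsf l(s))}.$$
Integration shows that $|k(x)|\ex^{-n\operatorname{cost}(\gamma)}$ is at most $Cn^{-1}|F|_{t,n}$ plus a boundary term. There are three cases.
\begin{itemize}
\item If the path runs into a sink, the boundary term is zero.
\item If it ends at $z_\ell$, the term is at most $\ex^{-\kappa n}|k(z_\ell)|$.
\item If it stops at a disk, it has crossed an annulus $\rho\le|x-c|\le2\rho$. Then $\mathsf l\ge\mathsf l_0>0$, and the term is at most $\ex^{-\epsilon n\mathsf l_0}|k|_{t,n}$.
\end{itemize}
Taking the infimum over $\gamma$ and the supremum over $x$, we get for large $n$
\be\label{estk}
|k|_{t,n}\le Cn^{-1}\big(|G|_{t,n}+|\phi|_\Delta\big)+2\ex^{-\kappa n}\max_\ell|k(z_\ell)|.
\ee
By (\ref{close}) and Rouch\'e's theorem, $N_\beta$ has $p-1$ zeros in the disks $|x-c|<\rho$. Since $\phi=G-Qk'-N_\beta k$, Hermite's interpolation formula gives
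$$\phi(x)=\frac1{2\pi\ii}\sum_c\oint_{|z-c|=3\rho/2}\frac{N_\beta(z)-N_\beta(x)}{(z-x)N_\beta(z)}\,(G-Qk')(z)\,dz .$$
By (\ref{Szero}) and Cauchy's estimate, $|\phi|_\Delta\le C(|G|_{t,n}+|k|_{t,n})$. Combine this with (\ref{estk}).
\end{proof}

\subsubsection{Combining the directions.}
For $x$ running once around a curve $\ell$ attached to $t$, starting from $z_\ell$, let $b(x)\in\RR^d$ have components $b_j(x)=\Re\int_{z_\ell}^x\omega_{e_j}$. The choice of $z_\ell$ gives $b(x)\cdot t\le0$. Let $C_t$ bound $|b(x)|_2$ on all these curves, and decrease $\eta_t$ so that $C_t\eta_t\le\kappa/10$, where $\kappa=\kappa_t$.

Cover $\Sigma$ by finitely many balls $|\tau-t|_2<\eta_t$, and fix one $\Delta$ suitable for all their centers. To each $\tau\in\Sigma$ attach a center $t$ of a ball containing it, and let $S_\tau$ be the weight of that center. Let $\eta$ be the least of the radii and $\bar S$ a bound for all the weights. Choose $\sigma$ with
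$$\sigma\eta^2>\bar S,\qquad C_t^2/(4\sigma)\le\kappa_t/10\quad\text{for all centers }t.$$
Put $\xi_\tau=\sigma\big(2\tau-|\tau|_2^2(1,\dots,1)\big)$, so that
\be\label{xi}
\xi_\tau\cdot t'=\sigma\big(|t'|_2^2-|t'-\tau|_2^2\big)\qquad(t'\in\Sigma).
\ee
With $n=|m|$, define
$$W_m(x)=\sup_{\tau\in\Sigma}\ex^{\xi_\tau\cdot m-nS_\tau(x)},\qquad \overline W_m=\sup_{\tau\in\Sigma}\ex^{\xi_\tau\cdot m}=\ex^{\sigma n|m/n|_2^2}.$$
Comparison with $\tau=m/n$ shows that only those $\tau$ with $|\tau-m/n|_2\le\eta$ matter in either supremum. Also
$$W_m\le\overline W_m,\qquad W_{m+m'}\le W_m\overline W_{m'},\qquad W_{m-e_j}\le CW_m .$$
For series $G=\sum G_{m,j}(x)u^me_j$ with $|m|\ge2$, let
$$\|G\|=\sum\sup_\Delta|G_{m,j}|W_m,\quad\|G\|'=\sum|m|\sup_\Delta|G_{m,j}|W_m,\quad\|G\|_*=\sum|G_{m,j}|_\Delta\overline W_m .$$
Then
\be\label{prod}
\|F\|\le\|F\|_*,\qquad\|d_uk\,F\|\le C\|k\|'\,\|F\|_* .
\ee
Apply Lemma \ref{est} to the coefficients of (\ref{eqk}), multiply by $\ex^{\xi_\tau\cdot m}$, and take the supremum over $|\tau-m/n|_2\le\eta$. For large $n$ this gives
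\be\label{coef}
n\sup_\Delta|k_{m,j}|W_m+|\phi_{m,j}|_\Delta\overline W_m\le C\sup_\Delta|G_{m,j}|W_m+Cn\sup_{\tau,\ell}\ex^{\xi_\tau\cdot m-\kappa n}|k_{m,j}(z_\ell)| ,
\ee
where $\ell$ and $\kappa$ belong to the center attached to $\tau$.

\subsubsection{The values at $z_\ell$.}
Let $k^{[n_1]},\phi^{[n_1]}$ be the truncations at degree $n_1$, and put $F=f-\phi^{[n_1]}$. We claim that there are $\delta,C>0$, independent of $f$ and $n_1$, such that $\|F\|_*\le\delta$ implies
\be\label{hol}
\ex^{\xi_\tau\cdot m}|k_{m,j}(z_\ell)|\le C\,\ex^{3\kappa n/5}\|F\|_*\qquad(n=|m|\le n_1).
\ee
By (\ref{xi}), for $x\in\ell$ and $t'\in\Sigma$,
$$(\xi_\tau+b(x))\cdot t'\le\sigma|t'|_2^2-\sigma|t'-\tau|_2^2+C_t|t'-\tau|_2+C_t\eta_t\le\sigma|t'|_2^2+\kappa/5 .$$
Hence $|F(x,u)|\le\|F\|_*$ when $|u_j|\le\exp(\xi_{\tau j}+b_j(x)-\kappa/5)$ for all $j$. Along $\ell$ substitute $u_j=\ex^{\xi_{\tau j}}\tilde u_j\,y_{e_j}(x)/y_{e_j}(z_\ell)$. Then $\E[F]$ becomes $d\tilde u/dx=O(\|F\|_*)$ on the polydisk of radius $\ex^{-\kappa/5}$, uniformly in $\tau$. So, in the coordinates $\ex^{-\xi_{\tau j}}u_j$ over $z_\ell$, the holonomy of $\E[F]$ along $\ell$ is $\Lambda\circ(\mathrm{id}+g)$. Here $\Lambda=\exp(2\pi\ii\sum_{i\in I}A_i)$, and $g=O(\|F\|_*)$ on the polydisk of radius $\ex^{-2\kappa/5}$.

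Since $t\cdot a_I\le0$, assumption (a) applies to $I$. By Lemma \ref{siegel} below, the holonomy is linearized by a map $\mathrm{id}+O(\|F\|_*)$ on the polydisk of radius $\ex^{-3\kappa/5}$. As $k$ is single valued in $x$, the map $u-k(z_\ell,u)$ also linearizes the holonomy up to degree $n_1$. By nonresonance of $\Lambda$, the two maps agree up to that degree. Cauchy's estimates now give (\ref{hol}).

\subsubsection{Convergence.}\label{boot}
Put $X=\|k^{[n_1]}\|'+\|\phi^{[n_1]}\|_*$ and $Y=\|f\|_*$, and suppose $X+Y\le\delta$. By (\ref{hol}), the last term of (\ref{coef}) is at most $Cn\ex^{-\kappa_0n}(X+Y)$ for a fixed $\kappa_0>0$. Choose $n_0$ so large that (\ref{coef}) holds for $|m|\ge n_0$ and these bounds, summed over $|m|\ge n_0$ and $j$, total at most $(X+Y)/2$. For the finitely many $|m|<n_0$, Lemma \ref{split} gives (\ref{coef}) without its last term, with another constant. Summing and using (\ref{prod}),
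\be\label{bootineq}
X\le C_1\big(Y+X(X+Y)\big)+\tfrac12(X+Y),
\ee
with $C_1$ independent of $f$ and $n_1$. With $\delta_1=\min(\delta,1/(4C_1))$ it follows that
$$X+Y\le\delta_1\quad\Longrightarrow\quad X+Y\le(4C_1+3)Y .$$
Replace $f$ by $s^{-1}f(x,su)$; the series $k$ and $\phi$ are rescaled in the same way. For small $s$, the quantities $X(s)$ and $Y(s)$ are continuous, nondecreasing, and zero at $s=0$. Choose $s_0>0$ with $(4C_1+3)Y(s_0)<\delta_1$. By continuity, $X(s_0)<\delta_1$ for every $n_1$. Since $W_m\ge\ex^{-C|m|}$, the series $k$ and $\phi$ converge near $\Delta\times\{0\}$. \qed

\subsection{Proof of Theorem \ref{main}(ii).}
Suppose that $D$ is not admissible and that $\phi=\phi[f]$ converges for a nonmeagre set of $f\in\HH(D,R)$. Fix norms $|\cdot|$ on $\PP$ and $\PP^d$.

\subsubsection{A uniform bound.}
By assumption, one of the closed sets $\{f:|\phi_m[f]|\le B^{|m|}\text{ for all }m\}$, $B\in\NN$, has an interior point $f_0$. So it contains a set $\|f-f_0\|_\infty\le\epsilon$, where $\|\cdot\|_\infty$ is the sup norm on some $\Delta\times\{\max|u_j|\le R_1\}$, $R_1<R$. We may enlarge $\Delta$ at will. On the complex line through $f_0$ and $f$, the coefficient $\phi_m$ is a polynomial of degree less than $|m|$. Bernstein's inequality for the growth of a polynomial outside a disk gives $|\phi_m[f]|\le B^{|m|}\max(1,\|f-f_0\|_\infty/\epsilon)^{|m|}$. Hence
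\be\label{unif}
|\phi_m[f]|\le\big(C_0(1+\|f\|_\infty)\big)^{|m|}.
\ee
By Runge's theorem and continuity, (\ref{unif}) holds for all nonlinear parts holomorphic near $\Delta\times\{\max|u_j|\le R_1\}$.

\subsubsection{The Cauchy transform of $\Phi_\beta$.}
For $\beta\in\NN^d\setminus\{0\}$ and $z\notin\Delta$ put $\Psi_\beta(z)=\Phi_\beta[(z-x)^{-1}]\in\PP$. This is holomorphic in $z$. Applying $\Phi_\beta$ to $L_\beta(z-x)^{-1}$ gives
\be\label{adj}
\partial_z\big(Q(z)\Psi_\beta\big)-N_\beta(z)\Psi_\beta=\partial_z\frac{Q(z)-Q(x)}{z-x}-\frac{N_\beta(z)-N_\beta(x)}{z-x}.
\ee
For $0\le l\le p-2$, the coefficient of $x^{p-2-l}$ on the right is a polynomial $(l+1-\beta\cdot\lambda)z^l+\cdots$ in $z$. For $l\ge p-1$, a polynomial of the same form is obtained by applying the operator on the left to $z^{l-p+1}$.

Suppose $\beta=nt+O(1)$ with $t\cdot\lambda\ne0$. These polynomials have coefficients $O(n)$, and leading coefficients of exact order $n$. Expanding in them, we find for each fixed polynomial $P$ and large $n$ a function $T$, holomorphic on $\CC\setminus\Delta$, with
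\be\label{T}
d(y_\beta^{-1}T)=y_\beta^{-1}P\,dz,\qquad|T|\le C(1+|\Psi_\beta|)\ \text{ on compact sets}.
\ee

\subsubsection{Exponential growth.}

\begin{Lemma}\label{growth}
If $\Delta$ is large enough, there are a compact set $Z\subset\CC\setminus\Delta$, a number $\delta>0$, and a sequence of multi-indices $m$ with $n=|m|\to\infty$, such that for each fixed integer $s\ge1$
$$\max_Z|\Psi_{m+se_1}|\ge\ex^{\delta n}\quad\text{for all large }n\text{ in the sequence}.$$
\end{Lemma}

\begin{proof}
Given $t\in\Sigma$, Dirichlet's theorem provides integers $n\to\infty$ and multi-indices $m=nt+o(1)$ such that $n\,t\cdot a_I\to0$ modulo $\ZZ$ for every $I$ with $t\cdot a_I$ real. Put $\beta=m+se_1$. Then $y_\beta=y_t^n\,y_{\beta-nt}$ and $\beta-nt\to se_1$.

\smallskip
\emph{I. Failure of (A1).} By (b), some $N_t\not\equiv0$ has fewer than $p-1$ zeros in $D$. Since $\lambda_1\ne0$ by (\ref{NR}), we can move $t$ slightly so that $t\cdot\lambda\ne0$. By Hurwitz's theorem $N_t$ then has a zero $c\notin\Delta$, at which $r\ge2$. Let $Z$ be a short path entering $c$ along one ridge and leaving along the next, with $\zeta^r=2\delta$ at its ends. Normalize $y_\beta(c)=1$. By Laplace's method $\int_Zy_\beta^{-1}dz\sim Cn^{-1/r}$ with $C\ne0$. By (\ref{T}) with $P=1$, this integral is $O(\ex^{-2\delta n}(1+\max_Z|\Psi_\beta|))$. The claim follows.

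\smallskip
\emph{II. Failure of (A2).} We may now assume (A1), so $t\cdot\lambda\ne0$. Take $\Delta$ with the saddle points in its interior. Let $V$ be a basin, at the saddle point $c$, in which no Jordan curve surrounds a singular point. Then $V$ contains no singular point, all $\log(x-x_i)$ have branches on $V$, and Lemma \ref{basin}(ii) applies. Let $g$ be a primitive of $\omega_t$ on $V$ with $\Re g=v$. On $V$ take $y_\beta=\ex^{ng}y_{\beta-nt}$, using fixed branches of the logarithms.

Choose a smooth function $\chi$ with compact support in $D$, equal to $1$ near $\Delta$, and let $Z=\operatorname{supp}d\chi$. Let $P$ be a polynomial vanishing to sufficiently high order at all saddle points. The form
$$\Theta=y_\beta^{-1}(\chi P\,dx+T\,d\chi)$$
is closed by (\ref{T}), and is bounded near the saddle points. By Stokes' theorem, $\int_{\partial V\cap D}\Theta=0$.

Away from the saddle points, $\partial V\cap D$ consists of smooth arcs. None of them is a closed curve, since $\omega_t$ would have a nonzero integral over it and over a nearby Jordan curve in $V$. So the integral is a sum over finitely many compact arcs, each of whose ends is a saddle point or lies outside $\operatorname{supp}\chi$. In the variable $g$, each arc is a segment of the imaginary axis. Replace it by the other three sides of a rectangle of width $2\delta$ to its right, continuing $y_\beta$ analytically. Here $\delta$ is small and depends only on $V$ and $\chi$. The horizontal sides lie on ridges or outside $\operatorname{supp}\chi$. On the vertical side, $y_\beta^{-1}=O(\ex^{-2\delta n})$. Therefore
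\be\label{ridges}
\sum_{\text{ridges}}\ \int_{0<\zeta^r<2\delta}[y_\beta^{-1}]\,P\,dx=O\Big(\ex^{-2\delta n}\big(1+\max_Z|\Psi_\beta|\big)\Big).
\ee
The sum is over the ridges at the saddle points on $\partial V$. The jump $[y_\beta^{-1}]$ is the difference of the determinations continued from the two adjacent valleys, a valley not in $V$ contributing zero.

In each of these valleys $g=\ii\vartheta+\zeta^r$ with $\vartheta$ real. Pass to a subsequence along which all $\ex^{\ii n\vartheta}$ converge. On the ridge $\arg\zeta=2\pi\mu/r$,
$$[y_\beta^{-1}]=(J_\mu+o(1))\,\ex^{-n|\zeta|^r}|\zeta|^{-\alpha_n}(1+O(\zeta)).$$
Here $J_\mu$ is a constant; $\alpha_n=\beta\cdot a_i$ if the saddle point is $x_i$, and $\alpha_n=0$ otherwise. In both cases $\alpha_n$ has a finite limit $\alpha$.

We show that $J_\mu\ne0$ for a ridge at $c$ adjacent to the valley defining $V$. This is clear if the valley on its other side is not in $V$. Otherwise the two determinations differ by a factor $\ex^{\pm2\pi\ii\beta\cdot a_I}$, where $I$ is the set of singular points enclosed by a Jordan curve which crosses the ridge near $c$ and closes up in $V$.
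\begin{itemize}
\item If $r=1$, then $c=x_i$ for some $i$, $I=\{i\}$, and $t\cdot a_I=0$.
\item If $r\ge2$, the curve is a small modification of a Jordan curve in $V\cup\{c\}$ passing through $c$ along two different valleys. That curve has arcs of $\partial V$ on both sides, so $t\cdot a_I<0$ by Lemma \ref{basin}(iii). (If $c=x_i$, then $t\cdot a_i=0$, and it is immaterial whether $i\in I$.)
\end{itemize}
In both cases $I$ is nonempty and (a) applies to it, so $sa_{I1}\notin\ZZ$. The factor tends to $\ex^{\pm2\pi\ii sa_{I1}}\ne1$, and $J_\mu\ne0$.

By discrete Fourier inversion, there are arbitrarily large $j$ with $\sum_\mu J_\mu\ex^{2\pi\ii\mu(j+1)/r}\ne0$, the sum being over the ridges at $c$. Take $P=(x-c)^j\prod_{c'\ne c}(x-c')^{j'}$, the product being over the other saddle points, with $j'$ much larger than $j$. By Laplace's method, the left side of (\ref{ridges}) is asymptotic to a nonzero constant times
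$$\Gamma\Big(\frac{j+1-\alpha}r\Big)\,n^{-(j+1-\alpha_n)/r}\sum_\mu J_\mu\ex^{2\pi\ii\mu(j+1)/r}.$$
Its modulus is thus at least a fixed power of $n$, and the claim follows.
\end{proof}

\subsubsection{Choice of a pole.}
On a compact neighborhood of $Z$ disjoint from $\Delta$ we have $|N_\beta/Q|\le C_2n$, for $\beta=m+se_1$ and large $n$, with $C_2$ independent of $s$. Cover $Z$ by finitely many disks $U$ in this neighborhood, of diameter at most $\delta/(4C_2)$. For $z,z_0\in U$, (\ref{adj}) gives
\be\label{local}
Q(z)\Psi_\beta(z)=\frac{y_\beta(z)}{y_\beta(z_0)}\Big(Q(z_0)\Psi_\beta(z_0)+O(n\ex^{\delta n/4})\Big),\qquad\Big|\frac{y_\beta(z)}{y_\beta(z_0)}\Big|\ge\ex^{-\delta n/4}.
\ee

Fix an integer $J$. Color each $s\in\{1,\dots,s_*\}$ by a disk $U$ containing a point where $|\Psi_{m+se_1}|\ge\ex^{\delta n}$. By van der Waerden's theorem \cite{vdW}, if $s_*$ is large enough in terms of $J$ and the number of disks, there is a monochromatic arithmetic progression of $J+2$ terms. Along a subsequence of $n$, the progression and its disk $U$ are constant. Drop its first term and write the others as $s_0+is$, $0\le i\le J$; thus $s_0>s$. Put $\beta_i=m+(s_0+is)e_1$.

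Let $z_i\in U$ be points with $|\Psi_{\beta_i}(z_i)|\ge\ex^{\delta n}$. Along a further subsequence, $\Psi_{\beta_i}(z_i)/|\Psi_{\beta_i}(z_i)|$ converges for each $i$ to a nonzero polynomial. Fix $z\in U$ where none of these $J+1$ polynomials vanishes. Put $P_i=\Psi_{\beta_i}(z)\in\PP$ and $\rho_i=|P_i|$. By (\ref{local}), for large $n$,
\be\label{rhoi}
\rho_i\ge\ex^{\delta n/2},\qquad|P_i(z)|\ge C^{-1}\rho_i .
\ee
From now on constants may depend on $J$, but $\delta$ and $C_0$ do not.

Let $q(x)=\epsilon_1/(z-x)$, with $\epsilon_1>0$ chosen below. For $\psi\in\PP$, the difference $(\psi(x)-\psi(z))/(z-x)$ belongs to $\PP$. Using this, differentiating in $z$, and bounding the derivatives of $\Psi_{\beta_i}$ by (\ref{adj}), we get
\be\label{rank1}
\Phi_{\beta_i}[q\psi]=\epsilon_1\psi(z)P_i+O(|\psi|),\qquad|\Phi_{\beta_i}[q^l\psi]|\le C_l\,n^{l-1}\rho_i|\psi|\quad(l\ge1).
\ee

\subsubsection{Accumulation of the losses.}
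Let $H(x,w)=w+q(x)w_1^{s+1}e_1$, and let $\E[f^0]$ be the image of $\E[0]$ under $u=H(x,w)$. Then $\phi[f^0]=0$. For small $\epsilon_1$, independent of $n$, the bound (\ref{unif}) applies to $f^0$, and $\|f^0\|_\infty\le1$. Put $v_\beta(u)=u^\beta u_1e_1$, and
$$\dot f=q\,v_{\beta_0},\qquad\dot\phi=\partial_\varepsilon\,\phi[f^0+\varepsilon\dot f]\,\big|_{\varepsilon=0}.$$
Pull back the corrected system of $f^0+\varepsilon\dot f$ by $H$. Its nonlinear part becomes $\varepsilon H^*(\dot f-\dot\phi)+O(\varepsilon^2)$, where $H^*F=(d_wH)^{-1}F\circ H$. This system is formally linearizable, so by (\ref{eqk}) each coefficient of $H^*(\dot f-\dot\phi)$ is annihilated by the corresponding $\Phi_\beta$. These conditions determine $\dot\phi$ degree by degree.

If $\beta$ has first component $\beta^{(1)}$, then
$$H^*v_\beta=\frac{(1+qw_1^s)^{\beta^{(1)}+1}}{1+(s+1)qw_1^s}\,v_\beta=\sum_{l\ge0}b_l(\beta)\,q^l\,v_{\beta+lse_1},$$
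with $b_0=1$, $b_1(\beta)=\beta^{(1)}-s$, and $b_l(\beta_i)=O(n^l)$. In particular $b_1(\beta_i)\ge1$. Hence $\dot\phi=\sum_{i\ge0}\psi_iv_{\beta_0+ise_1}$ with $\psi_i\in\PP$, and for $i\le J$
\be\label{rec}
\psi_i=b_i(\beta_0)\Phi_{\beta_i}[q^{i+1}]-\sum_{l=1}^ib_l(\beta_{i-l})\,\Phi_{\beta_i}[q^l\psi_{i-l}].
\ee
We show by induction that there are scalars $\gamma_i$ with
$$\psi_i=\gamma_i\big(P_i+o(\rho_i)\big),\qquad|\gamma_i|=\ex^{o(n)}\rho_0\cdots\rho_{i-1}.$$
For $i=0$ we have $\psi_0=\epsilon_1P_0$. For $i\ge1$, by (\ref{rank1}) the term $l=1$ of (\ref{rec}) contributes $\gamma_iP_i$, where $\gamma_i=-\epsilon_1b_1(\beta_{i-1})\psi_{i-1}(z)$. By (\ref{rhoi}) and the induction hypothesis, $\gamma_i$ has the stated size. Every other contribution is bounded by $\ex^{o(n)}$ times the product of a proper subset of $\rho_0,\dots,\rho_i$, and so is exponentially smaller. This completes the induction. Therefore
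$$|\psi_J|\ge\ex^{(J+1)\delta n/2-o(n)}.$$

On the other hand, (\ref{unif}) and Cauchy's estimate on the circle $|\varepsilon|=1/\|\dot f\|_\infty$ give
$$|\psi_J|\le C\|\dot f\|_\infty(3C_0)^{|\beta_J|+1}\le C(3C_0R_1)^n .$$
For $(J+1)\delta/2>\log(3C_0R_1)$ the two bounds are incompatible as $n\to\infty$. \qed

\subsection{Proof of Theorem \ref{nc}.}
Let $\Delta$ be bounded by $\mathcal C$. The function in (\ref{contour}) has winding number zero along $\mathcal C$, while $\nn$ and $Q$ have winding numbers $1$ and $p$. So each polynomial $\langle N(x)u,u\rangle$, $u\ne0$, has degree $p-1$ and all its zeros inside $\mathcal C$. By compactness there is a Jordan curve $\mathcal C'$ in the interior of $\Delta$ such that $|\langle N(x)u,u\rangle|\ge C^{-1}(1+|x|)^{p-1}$ on and outside $\mathcal C'$, for all unit vectors $u$.

For a homogeneous polynomial map $k$ of degree $n$ let $|k|=\max|\langle k(u),e\rangle|$ over unit vectors $u,e$. Cauchy's estimate gives $|d_uk(u)v|\le\ex\,n|k|$ for unit $u,v$. At a maximizing pair $(u,e)$, the function $|\langle k(\cdot),e\rangle|/|\cdot|^n$ is stationary, so
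\be\label{stat}
\langle d_uk(u)v,e\rangle=n\langle v,u\rangle\langle k(u),e\rangle\qquad(v\in\CC^d).
\ee
Let $\mathcal N(x)k=d_uk\,N(x)u-N(x)k$. By (\ref{stat}), for large $n$ this operator is invertible on and outside $\mathcal C'$, with $|\mathcal N(x)^{-1}|\le Cn^{-1}(1+|x|)^{1-p}$.

Now let $\LL k+\phi=G$ be the part of degree $n$ of (\ref{eqk}). If $k\ne0$, the maximum $|k|_\Delta$ is attained at some $(x,u,e)$ with $x\in\mathcal C$. Put $k_0=\langle k(x,u),e\rangle$. The tangential derivative of $|k_0|$ vanishes there and the outer normal derivative is nonnegative. So $\nn\,\partial_xk_0/k_0=s$ is real and nonnegative. By (\ref{stat}),
$$\frac{\nn\,\langle\LL k(x,u),e\rangle}{Q(x)\,k_0}=s+n\,\nn\langle M(x)u,u\rangle+O(1).$$
By (\ref{contour}) and compactness, the right side has modulus at least $n/C$ for large $n$. Thus $n|k|_\Delta\le C(|G|_\Delta+|\phi|_\Delta)$.

The function $\mathcal N^{-1}\phi$ is holomorphic outside $\mathcal C'$ and vanishes at infinity. On $\mathcal C'$ it equals $\mathcal N^{-1}(G-Q\partial_xk)-k$. Hence, for $x\in\mathcal C$,
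$$\phi(x)=\frac{\mathcal N(x)}{2\pi\ii}\oint_{\mathcal C'}\frac{\mathcal N(z)^{-1}(G-Q\partial_xk)(z)}{x-z}\,dz ,$$
and $|\phi|_\Delta\le C(|G|_\Delta+|k|_\Delta)$. Together these estimates give $n|k|_\Delta+|\phi|_\Delta\le C|G|_\Delta$ for large $n$. By Lemma \ref{split}, this holds for all $n\ge2$ with a larger $C$.

Denote homogeneous parts by subscripts. With $\|F\|=\|F\|_*=\sum_n|F_n|_\Delta$ and $\|k\|'=\sum_nn|k_n|_\Delta$, we obtain (\ref{prod}) and (\ref{bootineq}). The argument of \S\ref{boot} completes the proof. \qed

\subsection{Proof of Corollary \ref{nccor}.}
(i) Take a smooth convex curve in $D$ around the convex hull. On it $\Re\big(\nn/(x-x_i)\big)>0$ for all $i$, so (\ref{contour}) holds.

(ii) On the ellipse $x=\cosh z$, $\Re z=\mathrm{const}>0$, we have $\nn=\sinh z/|\sinh z|$, so $x^2-1=\nn^2|x^2-1|$. With $c=\langle(B-A)u,u\rangle/\langle(B+A)u,u\rangle$,
$$\nn\langle M(x)u,u\rangle=\langle(A+B)u,u\rangle\cdot\frac{\bar\nn\,(x-c)}{|x^2-1|}.$$
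Both factors have positive real part, the second by convexity. So (\ref{contour}) holds. \qed

\subsection{Proof of Corollary \ref{positive}.}
(i) Here $\deg N_t=p-1$, all $x_i$ are sinks, and $\Re(t\cdot a_I)>0$ for nonempty $I$. By Lemma \ref{basin}, a basin satisfies (A2) if and only if it meets some $B_i$. By (\ref{spiral}), this means that a low path tends to some $x_i$. Apply Theorem \ref{main}.

(ii) Necessity is (A1). Conversely, if the ellipse surrounds $K$, so does a slightly smaller confocal one. For the standard inner product, the set in Corollary \ref{nccor}(ii) is $K$, so that corollary applies. \qed

\section{Appendices}

\subsection{Siegel's theorem with a small loss of radius.}
We need the following form of Siegel's theorem. The proof is the usual one \cite[\S28]{Arnold}, arranged so that no assumption on the moduli of the eigenvalues is needed. Here $|\cdot|_\varrho$ is the sup norm on the polydisk of radius $\varrho$.

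\begin{Lemma}\label{siegel}
Let $\Lambda$ be invertible and diagonal, with $|\Lambda^m/\Lambda_j-1|\ge C|m|^{-\nu}$ for $|m|\ge2$ and all $j$. Let $0<\varrho'<\varrho\le1$. There are $\delta,C'>0$ such that, if $g=O(|u|^2)$ and $|g|_\varrho\le\delta$, then there is a holomorphic $k=O(|u|^2)$ with
$$(\mathrm{id}+k)\circ\Lambda\circ(\mathrm{id}+g)=\Lambda\circ(\mathrm{id}+k)\ \text{ near }0,\qquad|k|_{\varrho'}\le C'|g|_\varrho .$$
\end{Lemma}

\begin{proof}
Solve $\Lambda^{-1}k_1\circ\Lambda-k_1=-g$ coefficient by coefficient. Then $|k_1|_{\varrho-\theta}\le C\theta^{-b}|g|_\varrho$, with $b$ depending only on $\nu$ and $d$. Since $(\mathrm{id}+k_1)\circ\Lambda=\Lambda\circ(\mathrm{id}+k_1-g)$, conjugation by $\mathrm{id}+k_1$ turns $\Lambda\circ(\mathrm{id}+g)$ into $\Lambda\circ(\mathrm{id}+g_1)$, where
$$g_1=\big[(k_1-g)\circ(\mathrm{id}+g)-(k_1-g)\big]\circ(\mathrm{id}+k_1)^{-1}.$$
If $\theta^{-b-1}|g|_\varrho$ is small, Cauchy's estimates give $|g_1|_{\varrho-4\theta}\le C\theta^{-b-1}|g|_\varrho^2$. Iterate with $\theta_i=2^{-i-4}(\varrho-\varrho')$, $i\ge0$. For small $\delta$, the errors are at most $|g|_\varrho(C''|g|_\varrho)^{2^i-1}$. So the norms of the successive changes of variable, minus the identity, have sum $O(|g|_\varrho)$. Their composition converges on the polydisk of radius $\varrho'$ and satisfies the stated bound.
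\end{proof}

\subsection{A disk which is not a domain of convergence.}\label{example}
In (\ref{two}) take $d=1$ and
$$a=\frac{\lambda-\ii T}2,\qquad b=\frac{\lambda+\ii T}2,\qquad|\lambda|=1,\quad\Re\lambda>0,\quad T>0 .$$
Then $\Re a=\Re b>0$, (\ref{NR}) holds, and $K=\{c\}$ with $c=\ii T/\lambda$. In the variable $w$ defined by $x=c(1+w)$,
$$\omega=\frac{\lambda w\,dw}{(1+w)^2-c^{-2}}\ \longrightarrow\ \frac{\ii w\,dw}{(1+w)^2}\qquad(\lambda\to\ii,\ T\to\infty).$$
For the limiting form, the height along the ray $w=s\ex^{\ii\theta}$ has derivative
$$\frac{s\,\sin\big(2\arg(s+\ex^{-\ii\theta})\big)}{|s+\ex^{-\ii\theta}|^2}.$$
For $\theta=-\pi/4$ this is positive. For $\theta=5\pi/6$ it changes sign once on $0<s\le1$, from positive to negative, and the height at $s=1$ is $\frac12\tan\frac{5\pi}{12}-\frac{5\pi}{12}>0$. So for some $\epsilon>0$ the height divided by $s^2$ has a positive lower bound on both rays for $0<s\le1+\epsilon$. This remains true for $\omega$ itself when $\lambda$ is close to $\ii$ and $T$ is large.

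Let $D=\{|x-c|<(1+\epsilon)T\}=\{|w|<1+\epsilon\}$. For large $T$ this disk contains $x=\pm1$, which lie near $w=-1$. The sector $-\pi/4<\arg w<5\pi/6$ contains one of the two valleys at $c$, and contains no singular point. A low path in $D$ starting in that valley cannot cross the two rays, so the basin lies in the sector. Thus (A2) fails. By Theorem \ref{main}(ii), the correction diverges for generic $f\in\HH(D,R)$.

\end{document}
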